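\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}_n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Adjoints of weighted composition operators]{Short proofs of Le's theorems on adjoints of weighted composition operators in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the Hilbert space of analytic functions on the unit ball with kernel $(1-\ip{w}{z})^{-\gamma}$, $\gamma>0$, Le determined all pairs of weighted composition operators with $W_{f,\varphi}W_{g,\psi}^{*}=I$. We give a short proof of this theorem, in which one inequality and the maximum principle show at the outset that $\varphi=\psi$. We also give a self-contained proof of his companion theorem on the equation $W_{g,\psi}^{*}=W_{f,\varphi}$. The descriptions of the unitary and the self-adjoint weighted composition operators follow.
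\end{abstract}
\maketitle

\section{Introduction}

Write $\B$ for the open unit ball of $\mathbb{C}^n$. An analytic function $f$ on $\B$ and an analytic map $\varphi:\B\to\B$ determine the weighted composition operator $W_{f,\varphi}h=f\cdot(h\circ\varphi)$. When such an operator acts on a Hilbert space of analytic functions, one can ask whether its adjoint, or the inverse of its adjoint, is of the same kind. These two questions contain the problems of finding the self-adjoint and the unitary operators in the class.

On the disk, the self-adjoint operators were found by Cowen and Ko \cite{CK} and by Cowen, Gunatillake and Ko \cite{CGK}, and the unitary operators on the Hardy space by Bourdon and Narayan \cite{BN}. Le \cite{Le} answered both questions in every dimension for the spaces $H_\gamma$ defined below. His solution of $W_{f,\varphi}W_{g,\psi}^{*}=I$ \cite[Theorem 3.5]{Le} first computes $\varphi$ and $\psi$ separately as linear fractional maps, by means of a linearization lemma. It then uses a theorem of Cowen and MacCluer \cite{CM} on adjoint maps to show that they are the same automorphism. The converse, like his solution of $W_{g,\psi}^{*}=W_{f,\varphi}$ \cite[Theorem 5.2]{Le}, rests on a boundedness theorem, which he derives from \cite{CM} and from Zhao and Zhu's description of $H_\gamma$ by derivatives \cite{ZZ}.

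The case of a single operator, $W_{f,\varphi}W_{f,\varphi}^{*}=I$, has since been treated for more general kernels by Mart\'in, Mas and Vukoti\'c \cite{MMV} on the disk and by Hartz and Tornes \cite{HT} on the ball. For $H_\gamma$, the latter authors give a short proof based on the Schwarz lemma and obtain boundedness directly from a kernel identity \cite[Section 4]{HT}. In that case, however, $\varphi=\psi$ is part of the hypothesis. We know of no proof of the theorem for two operators other than Le's.

Our aim is a simpler proof of the full theorem (Theorem \ref{T:inverse}). The new step is the observation that the operator equation immediately gives
\[
|\varphi(z)-\psi(z)|^2\le C(1-|z|^2),
\]
so that $\varphi=\psi$ by the maximum principle. After this we only have to recognize a map that preserves inner products on $\mathbb{C}^n$. The linearization lemma, the adjoint maps, the boundedness theorem and the Schwarz lemma are not needed. We also prove the companion result (Theorem \ref{T:adjoint}). There we keep Le's algebra and replace his boundedness theorem by repeated use of the Cauchy--Schwarz inequality. His results on normal operators and spectra are not revisited.

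Throughout, $n\ge1$ and $\gamma>0$ are arbitrary, and $H_\gamma$ is the Hilbert space of analytic functions on $\B$ whose reproducing kernel is
\[
K_z(w)=K(w,z)=(1-\ip{w}{z})^{-\gamma}.
\]
Thus $h(z)=\ip{h}{K_z}$ for $h\in H_\gamma$, and the linear span $\mathcal{M}$ of the functions $K_z$ is dense. Note that $K$ has no zeros and that $K(w,0)=K(0,z)=1$. We put $k_a=(1-|a|^2)^{\gamma/2}K_a$, and we write $e_1,\dots,e_n$ for the standard basis of $\mathbb{C}^n$.

Powers are defined by the principal logarithm. We shall meet identities on $\B\times\B$ between products of continuous factors of the form $1-\ip{\cdot}{\cdot}$, each with positive real part and each real at $w=z=0$. Such an identity is equivalent to the one obtained by raising every factor to the power $-\gamma$. Indeed, if either holds, then the sums of the logarithms of the factors on the two sides differ by a continuous function with values in a discrete subset of $i\mathbb{R}$. This function is real at the origin, so it vanishes identically.

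\section{Bounded weighted composition operators}

If $W_{f,\varphi}$ is bounded on $H_\gamma$, then $\ip{W_{f,\varphi}h}{K_z}=f(z)h(\varphi(z))$ for all $h$, which is the familiar formula
\begin{equation}\label{E:star}
W_{f,\varphi}^{*}K_z=\overline{f(z)}\,K_{\varphi(z)}.
\end{equation}
Nothing else from this section is used in Section \ref{S:unitary}.

For Section \ref{S:selfadjoint} we need to know that two weighted composition operators with bounded weights are bounded as soon as they are formally adjoint. The method of proof is classical. It is the argument of Krein \cite{Krein} and Lax \cite{Lax} for symmetric operators on a space with two norms, and it is also used for representations of involutive semigroups on reproducing kernel spaces \cite[Chapter II]{Neeb}. We apply it with the supremum norm as the second norm.

\begin{lemma}\label{L:bounded}
Let $f,g$ be bounded analytic functions on $\B$, and let $\varphi,\psi:\B\to\B$ be analytic. Suppose that
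\begin{equation}\label{E:formal}
f(w)K(\varphi(w),z)=\overline{g(z)}\,K(w,\psi(z))\qquad(w,z\in\B).
\end{equation}
Then $W_{f,\varphi}$ and $W_{g,\psi}$ are bounded on $H_\gamma$ and adjoint to each other, and $\|W_{f,\varphi}\|^2\le\|f\|_\infty\|g\|_\infty$.
\end{lemma}

\begin{proof}
For $h\in\mathcal{M}$ put $Th=f\cdot(h\circ\varphi)$ and $Sh=g\cdot(h\circ\psi)$. Identity \eqref{E:formal} and its complex conjugate say that
\[
TK_z=\overline{g(z)}\,K_{\psi(z)},\qquad SK_w=\overline{f(w)}\,K_{\varphi(w)}.
\]
Hence $T$ and $S$ map $\mathcal{M}$ into itself, and $\ip{Tu}{v}=\ip{u}{Sv}$ on $\mathcal{M}$, since for $v=K_w$ both sides equal $f(w)u(\varphi(w))$. So $R=ST$ is symmetric on $\mathcal{M}$. The functions in $\mathcal{M}$ are bounded, and $\|Ru\|_\infty\le L\|u\|_\infty$ with $L=\|f\|_\infty\|g\|_\infty$.

Fix $h=\sum_j c_jK_{z_j}\in\mathcal{M}$ with $\|h\|=1$, and let $t_m=|\ip{R^mh}{h}|$. Then
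\[
t_m=\Big|\sum_j\overline{c_j}\,(R^mh)(z_j)\Big|\le C L^m
\qquad\text{and}\qquad
t_m^2\le\|R^mh\|^2=t_{2m},
\]
where $C=\|h\|_\infty\sum_j|c_j|$. Therefore $\|Th\|^2=t_1\le (t_{2^k})^{1/2^k}\le C^{1/2^k}L$ for every $k$, and so $\|Th\|^2\le L$. The same argument applies to $S$. The continuous extensions of $T$ and $S$ to $H_\gamma$ are adjoint to each other. They are $W_{f,\varphi}$ and $W_{g,\psi}$, because point evaluations are continuous.
\end{proof}

\section{Unitary weighted composition operators}\label{S:unitary}

We use two textbook facts \cite[Theorems 2.2.2 and 2.2.5]{Rudin}. Every point of $\B$ is sent to $0$ by some automorphism of $\B$. If $\tau$ is an automorphism and $\tau(a)=0$, then
\[
(1-\ip{w}{a})(1-\ip{a}{z})(1-\ip{\tau(w)}{\tau(z)})=(1-|a|^2)(1-\ip{w}{z})
\]
for all $w,z\in\B$. In terms of kernels, this reads
\begin{equation}\label{E:aut}
k_a(w)\overline{k_a(z)}\,K(\tau(w),\tau(z))=K(w,z).
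\end{equation}

The following statement is part of \cite[Proposition 3.1]{Le}. We give the standard kernel argument, as in \cite[Lemma 2.1]{HT}.

\begin{proposition}\label{P:unitary}
If $\tau$ is an automorphism of $\B$ and $a=\tau^{-1}(0)$, then $W_{k_a,\tau}$ is a unitary operator on $H_\gamma$.
\end{proposition}

\begin{proof}
By \eqref{E:aut}, the assignment $K_z\mapsto\overline{k_a(z)}K_{\tau(z)}$ preserves inner products. Both families have dense span, so it extends to a unitary operator $U$. For $h\in H_\gamma$ we have $(U^*h)(z)=\ip{h}{UK_z}=k_a(z)h(\tau(z))$. Thus $W_{k_a,\tau}=U^*$.
\end{proof}

We come to the main theorem.

\begin{theorem}[{Le \cite[Theorem 3.5]{Le}}]\label{T:inverse}
For analytic $f,g:\B\to\mathbb{C}$ and $\varphi,\psi:\B\to\B$, the following are equivalent.
\begin{enumerate}[(a)]
\item $W_{f,\varphi}$ and $W_{g,\psi}$ are bounded on $H_\gamma$, and $W_{f,\varphi}W_{g,\psi}^{*}=I$.
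\item The maps $\varphi$ and $\psi$ are the same automorphism of $\B$, and $f=\lambda k_a$, $g=k_a/\overline{\lambda}$ for some $\lambda\neq0$, where $a=\varphi^{-1}(0)$.
\end{enumerate}
When they hold, each of the two operators is a scalar multiple of the unitary operator $W_{k_a,\varphi}$.
\end{theorem}

\begin{proof}
Proposition \ref{P:unitary} shows that (b) implies (a) and the last assertion. Assume (a). Then $\ip{W_{g,\psi}^*K_z}{W_{f,\varphi}^*K_w}=\ip{K_z}{K_w}$, so by \eqref{E:star},
\begin{equation}\label{E:main}
f(w)\overline{g(z)}\,K(\varphi(w),\psi(z))=K(w,z)\qquad(w,z\in\B).
\end{equation}

\emph{The two maps coincide.} By \eqref{E:main}, $f$ and $g$ have no zeros. Setting $z=0$ or $w=0$ gives $|f(w)g(0)|\le2^\gamma$ and $|f(0)g(z)|\le2^\gamma$, so $f$ and $g$ are bounded. Using $|\varphi|,|\psi|<1$ and then \eqref{E:main} with $w=z$, we get
\begin{equation}\label{E:key}
|\varphi(z)-\psi(z)|^2\le2\,|1-\ip{\varphi(z)}{\psi(z)}|=2\,|f(z)g(z)|^{1/\gamma}(1-|z|^2).
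\end{equation}
Thus the analytic map $\varphi-\psi$ tends to $0$ as $|z|\to1$. By the maximum principle, $\varphi=\psi$.

\emph{The common map is an automorphism.} Choose an automorphism $\tau$ that sends $b=\varphi(0)$ to $0$, and put $V=\tau\circ\varphi$. By \eqref{E:aut} at the points $\varphi(w)$ and $\varphi(z)$, identity \eqref{E:main} becomes
\[
F(w)\overline{G(z)}\,K(V(w),V(z))=K(w,z),
\]
where $F=f\cdot(k_b\circ\varphi)$ and $G=g\cdot(k_b\circ\varphi)$. Since $V(0)=0$, setting $z=0$ or $w=0$ shows that $F$ and $G$ are constants with $F\overline{G}=1$. Hence $\ip{V(w)}{V(z)}=\ip{w}{z}$. In particular, the vectors $u_j=2V(e_j/2)$ form an orthonormal basis of $\mathbb{C}^n$, and $\ip{V(w)}{u_j}=w_j$. So $V(w)=\sum_jw_ju_j$ is unitary, and $\varphi=\tau^{-1}\circ V$ is an automorphism.

\emph{The weights.} Let $a=\varphi^{-1}(0)$. Dividing \eqref{E:main} by the identity \eqref{E:aut} for $\varphi$ gives $(f/k_a)(w)\,\overline{(g/k_a)(z)}=1$ for all $w,z$. Therefore $f/k_a$ is a constant $\lambda\neq0$, and $g/k_a=1/\overline{\lambda}$.
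\end{proof}

\begin{corollary}[{Le \cite[Corollary 3.6]{Le}}]
Every co-isometric weighted composition operator on $H_\gamma$ is unitary. These operators are exactly the $W_{\lambda k_a,\varphi}$ in which $\varphi$ is an automorphism, $a=\varphi^{-1}(0)$ and $|\lambda|=1$.
\end{corollary}

\begin{proof}
Take $g=f$ and $\psi=\varphi$ in Theorem \ref{T:inverse}. The condition $\lambda=1/\overline{\lambda}$ means that $|\lambda|=1$.
\end{proof}

\begin{remark}
Identity \eqref{E:main} and the device of moving $\varphi(0)$ to the origin come from \cite{Le}. What shortens the proof is \eqref{E:key}. The closest earlier argument that we know is in \cite[Theorem 4]{MMV} and \cite[Section 5]{HT}, where the kernel identity of one co-isometry is restricted to the diagonal and the maximum principle is applied to $1/f$. That argument shows that the weight is constant when the kernel is bounded, which is never the case for $H_\gamma$.
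\end{remark}

\section{Self-adjoint weighted composition operators}\label{S:selfadjoint}

We turn to the equation $W_{g,\psi}^{*}=W_{f,\varphi}$. The computation of the symbols below is Le's. The substantial point is that the resulting operators are bounded for every $\gamma>0$, and Lemma \ref{L:bounded} now takes care of it.

\begin{theorem}[{Le \cite[Theorem 5.2]{Le}}]\label{T:adjoint}
For analytic $f,g:\B\to\mathbb{C}$ and $\varphi,\psi:\B\to\B$, the following are equivalent.
\begin{enumerate}[(a)]
\item $W_{f,\varphi}$ and $W_{g,\psi}$ are bounded and non-zero on $H_\gamma$, and $W_{g,\psi}^{*}=W_{f,\varphi}$.
\item For some $c,d\in\B$, some $\alpha\ne0$ and some linear operator $A$ on $\mathbb{C}^n$, we have $f=\alpha K_c$, $g=\overline{\alpha}K_d$ and
\[
\varphi(z)=\frac{d+Az}{1-\ip{z}{c}},\qquad\psi(z)=\frac{c+A^*z}{1-\ip{z}{d}}.
\]
\end{enumerate}
In (b) one necessarily has $c=\psi(0)$, $d=\varphi(0)$ and $\alpha=f(0)$.
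\end{theorem}

\begin{proof}
The last assertion follows by evaluating at $0$, so we define $c,d,\alpha$ by these formulas. Put
\[
P(w)=(1-\ip{w}{c})\varphi(w)-d,\qquad Q(z)=(1-\ip{z}{d})\psi(z)-c.
\]
If $f=\alpha K_c$ and $g=\overline{\alpha}K_d$ with $\alpha\neq0$, then \eqref{E:formal} is equivalent to
\[
(1-\ip{w}{c})(1-\ip{\varphi(w)}{z})=(1-\ip{d}{z})(1-\ip{w}{\psi(z)}),
\]
and hence, after expanding, to
\begin{equation}\label{E:PQ}
\ip{P(w)}{z}=\ip{w}{Q(z)}\qquad(w,z\in\B).
\end{equation}

Assume (a). Then \eqref{E:star} gives \eqref{E:formal}. Setting $w=0$ there gives $g=\overline{\alpha}K_d$, and setting $z=0$ then gives $f=\alpha K_c$. The operators are non-zero, so $\alpha\ne0$ and \eqref{E:PQ} holds. The choice $z=e_j/2$ shows that each coordinate of $P$ is linear. Thus $P(w)=Aw$ for a linear operator $A$, and \eqref{E:PQ} gives $Q(z)=A^*z$. This is (b).

Conversely, (b) gives \eqref{E:PQ} and therefore \eqref{E:formal}. Since $K_c$ and $K_d$ are bounded, Lemma \ref{L:bounded} shows that the operators are bounded and adjoint to each other. They are non-zero because they send $K_0=1$ to $f$ and $g$.
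\end{proof}

\begin{corollary}[{Le \cite[Corollary 5.4]{Le}}]
For an analytic map $\varphi:\B\to\B$, the operator $W_{f,\varphi}$ is bounded, non-zero and self-adjoint on $H_\gamma$ precisely when $f=\alpha K_c$ and $\varphi(z)=(c+Az)/(1-\ip{z}{c})$ with $c\in\B$, $\alpha\in\mathbb{R}\setminus\{0\}$ and $A=A^*$.
\end{corollary}

\begin{proof}
Take $g=f$ and $\psi=\varphi$ in Theorem \ref{T:adjoint}. In (b), evaluation at $0$ gives $c=d$ and $\alpha=\overline{\alpha}$, and comparing the numerators then gives $A=A^*$. Conversely, such $c,\alpha,A$ satisfy (b) with $d=c$.
\end{proof}

\begin{remark}
Jury \cite{Jury} proved by a different kernel method that linear fractional composition operators are bounded on $H_\gamma$ for $\gamma\ge1$, with a norm estimate. Lemma \ref{L:bounded} treats all $\gamma>0$ alike. For the operators of Theorem \ref{T:adjoint} it gives
\[
\|W_{f,\varphi}\|\le|\alpha|\,(1-|c|)^{-\gamma/2}(1-|d|)^{-\gamma/2}.
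\]
\end{remark}

\end{document}
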